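\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\bR}{\mathbf R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

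\begin{document}
\title[Exponentially accurate expansions for hyperbolic PDAEs]
{Exponentially accurate expansions for linear partial
differential--algebraic equations of hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear constrained hyperbolic systems with a relaxation parameter
$\eps$ and a parabolic limit. Altmann and Zimmer approximated their solutions
up to second order for well-prepared data. Under the same assumptions on the
operators, we prove an expansion of every order $N$ for all consistent initial
data of finite energy. Outside the initial layer, the remainder is bounded by
a multiple of $(N+1)!\,(\eps/(\kappa t))^N$. The constant $\kappa$ is given
explicitly by the numerical range of the damping operator and cannot be
increased in general. For analytic right-hand sides, a suitable truncation is
exponentially accurate. We also expand the Lagrange multiplier to every order
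and raise its known rate from $\eps^{3/4}$ to $\eps\,|\log\eps|^{1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

The passage from damped waves to diffusion is a classical singular limit. For
$\eps\ddot u+\dot u+Lu=0$ with self-adjoint $L\ge0$, convergence rates go back
to Kisy\'nski~\cite{Kis63}. Sharp estimates were obtained
in~\cite{ChiH04,GhiG06}, and expansions with initial layers for regular data
in~\cite[Ch.~VI]{Fat85} and~\cite{IkeS19}. Altmann and Zimmer~\cite{AltZ21}
studied this limit for \emph{partial differential--algebraic equations}
(PDAEs), in which a potential $p$ and a flux $m$ are coupled to a constraint
by a multiplier $\lambda$. Two of their applications illustrate the class.

\begin{example}[Transmission lines and gas pipes]\label{ex:pipe}
On the unit interval, consider
\[
 \dot p+ap+\partial_xm=g,\qquad \eps\dot m+\partial_xp+dm=f
\]
with bounded measurable coefficients $a$ and $d\ge c>0$. The constraint
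prescribes the boundary values of $p$.
\end{example}

\begin{example}[Maxwell fluid]\label{ex:fluid}
Velocity $p$, stress $m$, and pressure $\lambda$ of a linearized viscoelastic
fluid satisfy
\[
 \dot p-\nabla\cdot m+\nabla\lambda=g,\qquad
 \eps\dot m-\tfrac12\big(\nabla p+(\nabla p)^\top\big)+m=f,\qquad
 \nabla\cdot p=0 .
\]
\end{example}

The strongest result of~\cite{AltZ21}, Theorem~4.7 there, concerns a two-term
approximation for smooth, well-prepared data. Its error is $O(\eps^{3/2})$,
and $O(\eps^2)$ under a further compatibility condition. For the multiplier,
the order $\eps^{3/4}$ is shown. Higher orders are left aside because they
would require increasingly restrictive compatibility
conditions~\cite[Sect.~4.4]{AltZ21}.

After a rescaling of time, results on the long-time behavior of damped waves
become relevant as well. The closest one is due to
Sobajima~\cite{Sob21,Sob24}. He expands every finite-energy solution of
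$\ddot u+\dot u+Lu=0$ to any fixed order, with an unspecified constant
depending on the order. Self-adjoint damping that does not commute with $L$ is
treated in~\cite{Nis15,RadTY16}, and periodic media in~\cite{JolR18}.
Recently, Kr\'ol, Latushkin, and Tomilov~\cite{KroLT26} allowed non-symmetric,
non-commuting, and even degenerate damping. They estimate the distance to the
leading parabolic profile, with rates $t^{-1}$ and $t^{-2}$. For the
constant-coefficient telegrapher's equation, exponentially small corrections
were studied by means of transseries in~\cite{HelSSSW20}.

Our first main result, Theorem~\ref{thm:main}, holds for the whole class
of~\cite{AltZ21}. No symmetry or commutation of the damping operators is
assumed, and the initial data need not be smooth or well-prepared. We
construct coefficients $p_k$ from $\eps$-independent parabolic problems such
that
\[
 \Big\|p(t)-\sum_{k<N}\eps^kp_k(t)\Big\|
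 \le C\,(N+1)!\,\Big(\frac{\eps}{\kappa t}\Big)^N\,C_N(t)
 \qquad\text{for } t\ge \frac{N\eps}{\kappa}.
\]
Here, $C_N(t)$ is an explicit norm of the data, $C$ is \emph{independent of
$N$}, and $\kappa$ is given by~\eqref{eq:kappa}. For instance, for
time-independent right-hand sides, the choice $N\approx\kappa t/\eps$ gives
the error $e^{-\kappa t/\eps}$ up to a polynomial factor. We also prove that
$\kappa$ is optimal for this class. To our knowledge, such a bound for the
abstract problem is new even if the damping operator is the identity.

The second contribution concerns compatible data and the multiplier.
Theorem~\ref{thm:uniform} extends the second-order estimate of~\cite{AltZ21}
to every order and shows that its loss of half an order is confined to the
initial layer. Theorem~\ref{thm:lambda} provides the corresponding expansions
of $\lambda$.

Section~\ref{sec:model} fixes the setting. Section~\ref{sec:existence}
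provides resolvent bounds and constructs the coefficients. The error estimates
are proven in Section~\ref{sec:expansion}, and lower bounds follow in
Section~\ref{sec:sharp}.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\eps$ and $t$,
and $a\simeq b$ if also $b\lesssim a$. Further dependencies are specified in
each section.

\section{Hyperbolic PDAE Model}\label{sec:model}

\subsection{Function spaces and system equations}
Let $\cP\hookrightarrow\cH\hookrightarrow\cP^*$ be a Gelfand triple of real
Hilbert spaces, and let $\cM\cong\cM^*$ and $\cQ$ be real Hilbert spaces. On
$(0,T)$ we consider
\begin{equation}\label{eq:pdae}
\begin{aligned}
 \dot p+\cA p-\cK^*m+\cB^*\lambda&=g&&\text{in }\cP^*,\\
 \eps\dot m+\cK p+\cD m&=f&&\text{in }\cM,\\
 \cB p&=h&&\text{in }\cQ^*.
\end{aligned}
\end{equation}
The following hypothesis, which is~\cite[Ass.~2.1]{AltZ21}, is in force
throughout.

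\begin{assumption}
The operators $\cA\colon\cH\to\cH$, $\cK\colon\cP\to\cM$,
$\cD\colon\cM\to\cM$, and $\cB\colon\cP\to\cQ^*$ are linear and bounded, with
$\|\cA\|\le C_\cA$ and $\|\cD\|\le C_\cD$. There are $c_\cD,c_\cK>0$ with
$(\cD m,m)\ge c_\cD\|m\|^2$ on $\cM$ and $\|\cK v\|\ge c_\cK\|v\|_\cP$ on
$\ker\cB$. The operator $\cB$ is inf-sup stable, i.e., it has a bounded right
inverse $\cB^-$.
\end{assumption}

Let $V:=\ker\cB$ with norm $\|v\|_V:=\|\cK v\|$, and let $H$ be its closure in
$\cH$. Unless indicated otherwise, $\|\cdot\|$ is the norm of $\cH$ or $\cM$.
We write $K:=\cK|_V$, denote the compression of $\cA$ to $H$ by $A$, and set
$\cF:=V^*\times\cM$. The map $K^*$ is an isometry from the range of $K$ onto
$V^*$. Thus, elements of $\cF$ can be written as $(K^*q,f)$ with
$\|q\|=\|K^*q\|_{V^*}$.

With $u:=p-\cB^-h$ and $U:=(u,m)$, system~\eqref{eq:pdae} is equivalent to
\begin{equation}\label{eq:sys}
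 E_\eps\dot U+SU=F,\qquad
 E_\eps:=\begin{bmatrix}1&0\\0&\eps\end{bmatrix},\quad
 S:=\begin{bmatrix}A&-K^*\\K&\cD\end{bmatrix},
\end{equation}
together with the distributional identity
\begin{equation}\label{eq:lambda}
 \lambda=(\cB^-)^*\big(g-\dot p-\cA p+\cK^*m\big).
\end{equation}
The right-hand side in~\eqref{eq:sys} is
\[
 F:=\big((g-\cA\cB^-h-\cB^-\dot h)|_V,\ f-\cK\cB^-h\big).
\]
It belongs to $H^N(0,T;\cF)$ if $g$ and $f$ are of class $H^N$ and $h$ is of
class $H^{N+1}$ in time. All data are independent of $\eps$. We always assume
$U(0)\in H\times\cM$, which is the notion of consistency in~\cite{AltZ21}. The
energy norm is given by $\|U\|_\eps^2:=\|u\|^2+\eps\|m\|^2$, and we set
$J(u,m):=(0,m)$.

From now on, all spaces are complexified. Let $W$ be the closure of the
numerical range $\{(\cD m,m):\|m\|=1\}$, and define
\begin{equation}\label{eq:kappa}
 \kappa:=\frac12\,\min_{d\in W}\big(|d|-|\Im d|\big).
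\end{equation}
Since $\Re d\ge c_\cD$ and $|d|\le C_\cD$ on $W$, we have
$c_\cD^2/(4C_\cD)\le\kappa\le C_\cD/2$.

\subsection{Examples}
If $\cD$ is symmetric, then $2\kappa$ is its best ellipticity constant. In
Example~\ref{ex:pipe}, we have $\cP=H^1(0,1)$, $\cH=\cM=L^2(0,1)$,
$\cK=\partial_x$, and $\cB$ is the trace. Here,
$\kappa=\frac12\operatorname{ess\,inf}d$. In Example~\ref{ex:fluid}, $\cB$ is
the divergence up to sign, $\cD$ is the identity, and $\kappa=\frac12$.

A non-symmetric example results from Example~\ref{ex:pipe} with a constant
$d\in\mathbb C$, $\Re d>0$, if complex functions are read as pairs of real
ones. Then $W$ is the segment from $d$ to $\bar d$, and
$\kappa=\frac12(|d|-|\Im d|)$.

\section{Existence of Solutions and Coefficients}\label{sec:existence}

In this section, constants depend only on $c_\cD$, $C_\cD$, and an upper bound
for $C_\cA T$, unless stated otherwise.

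\subsection{An auxiliary problem}
We begin with the Laplace transform of~\eqref{eq:sys}. The number $\kappa$
enters through the following property of $W$.

\begin{lemma}\label{lem:angle}
Let $d_*=|d_*|e^{i\phi}$ with $0\le\phi<\pi/2$ be a minimizer
in~\eqref{eq:kappa}, and set $\alpha:=\pi/4-\phi/2$. Then
$\kappa=|d_*|\sin^2\alpha$ and
\[
 \Re(e^{i\beta}d)\ge\frac{2\kappa\cos\beta}{\sin2\alpha}
 \qquad\text{for all } d\in W,\ |\beta|\le\alpha .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

In particular, $\sin\alpha\simeq1$. We set $\omega:=1+2C_\cA$ and
\begin{gather*}
 \Sigma:=\big\{\omega+re^{i\vartheta}:\ r\ge0,\
 |\vartheta|\le\tfrac\pi2+\alpha\big\},\\
 \delta:=1-\frac\eps\kappa\,(\omega-\Re z)_+,\qquad
 \nu:=\frac{|z|}{1+\eps|z|}.
\end{gather*}
Note that $|z|\ge\omega\cos\alpha\gtrsim1$ on $\Sigma$.

\begin{lemma}[Resolvent bounds]\label{lem:res}
Let $\eps\ge0$ and $z\in\Sigma$ with $\delta>0$. Then
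$zE_\eps+S\colon V\times\cM\to\cF$ has a bounded inverse $R_\eps(z)$, and
$(u,m)=R_\eps(z)(g,f)$ satisfies
\begin{align}
 \nu^{1/2}\|u\|+\|m\|&\lesssim\delta^{-1}\big(\nu^{-1/2}\|g\|+\|f\|\big)
 &&\text{if } g\in H,\label{eq:res1}\\
 |z|^{1/2}\|u\|+\|u\|_V+\|m\|&\lesssim\|(g,f)\|_\cF
 &&\text{if } \eps=0.\label{eq:res2}
\end{align}
If $G(z)f$ denotes the second component of $R_0(z)(0,f)$, then
\begin{equation}\label{eq:G}
 \|G(z)\|\le\frac1{2\kappa}\quad\text{for }\Re z\ge\omega,\qquad
 \|G(z)\|\le\frac{\sin\alpha}{\kappa}\quad\text{for } z\in\partial\Sigma .
\end{equation}
\end{lemma}
\begin{proof}
Since the operators are real, we may assume $\Im z\ge0$. If $\Re z<\omega$,
write $z-\omega=i|z-\omega|e^{i\beta}$ with $0<\beta\le\alpha$. Otherwise, put
$\beta=0$. In both cases,
\[
 \Re(e^{-i\beta}z)\ge\omega\cos\beta,\qquad
 \Re(e^{i\beta}z)\ge-2\cos\beta\,(\omega-\Re z)_+ .
\]
With $\cos\beta\ge1/\sqrt2$ and Lemma~\ref{lem:angle}, we get for all $u$
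and $m$
\begin{equation}\label{eq:coercive}
\begin{aligned}
 \Re\big[e^{-i\beta}((z+A)u,u)\big]&\ge\tfrac15\,\omega\,\|u\|^2,\\
 \Re\big[e^{i\beta}((\eps z+\cD)m,m)\big]&\ge\kappa\delta\,\|m\|^2 .
\end{aligned}
\end{equation}
Hence, $\eps z+\cD$ is invertible, and the rotated Schur complement
$e^{-i\beta}(z+A+K^*(\eps z+\cD)^{-1}K)$ is elliptic on $V$. The Lax--Milgram
lemma yields $R_\eps(z)$.

Let $g\in H$. We test the two equations with $u$ and $m$, conjugate the first,
and add. This gives
\begin{equation}\label{eq:test}
 \overline{((z+A)u,u)}+((\eps z+\cD)m,m)=\overline{(g,u)}+(f,m).
\end{equation}
Put $\Theta:=\|g\|\|u\|+\|f\|\|m\|$. Multiplication by $e^{i\beta}$
and~\eqref{eq:coercive} show $\omega\|u\|^2+\delta\|m\|^2\lesssim\Theta$.
Taking absolute values in~\eqref{eq:test}, we then find
\[
 |z|\|u\|^2\le C_\cA\|u\|^2+(\eps|z|+C_\cD)\|m\|^2+\Theta
 \lesssim(1+\eps|z|)\,\Theta/\delta .
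\]
Thus, $\nu\|u\|^2+\|m\|^2\lesssim\Theta/\delta$, which
implies~\eqref{eq:res1}. Estimate~\eqref{eq:res2} follows
from~\eqref{eq:res1}, the equation $Ku=f-\cD m$, and the identity
\begin{equation}\label{eq:shift}
 R_\eps(z)(K^*q,f)=-(0,q)+R_\eps(z)\big(0,f+(\eps z+\cD)q\big).
\end{equation}
Finally, for $\eps=0$ and $g=0$, equation~\eqref{eq:test} and
Lemma~\ref{lem:angle} give $2\kappa\cos\beta\,\|m\|\le\sin2\alpha\,\|f\|$. The
cases $\beta=0$ and $\beta=\alpha$ yield~\eqref{eq:G}, at the vertex of
$\Sigma$ by continuity.
\end{proof}

\subsection{Mild solutions and energy estimates}\label{sec:mild}
We recall the solution theory, cf.~\cite[Sect.~3]{AltZ21}. Let $\eps>0$. By
Lemma~\ref{lem:res} and the Lumer--Phillips theorem, the part of
$-E_\eps^{-1}S$ in $(H\times\cM,\|\cdot\|_\eps)$ generates a semigroup of norm
at most $e^{C_\cA t}$. Its resolvent is $\bR(z):=R_\eps(z)E_\eps$. For
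$F=(0,f)$ with $f\in L^2(0,T;\cM)$, testing with $U$ and Gronwall's lemma give
\begin{equation}\label{eq:energy}
 \|U(t)\|_\eps+\|m\|_{L^2(t_0,t;\cM)}
 \lesssim\|U(t_0)\|_\eps+\|f\|_{L^2(t_0,t;\cM)} .
\end{equation}
For $F=(K^*q,f)\in H^1(0,T;\cF)$, the function $U+(0,q)$
solves~\eqref{eq:sys} with right-hand side $(0,f+\cD q+\eps\dot q)$. This
defines the mild solution $U\in C([0,T];H\times\cM)$. If $U(0)=0$, it
satisfies
\begin{equation}\label{eq:energy2}
 \|U(t)\|_\eps\lesssim\|F\|_{L^2(0,t;\cF)}
 +\sqrt\eps\,\|F\|_{L^\infty(0,t;\cF)}+\eps\,\|\dot F\|_{L^2(0,t;\cF)} .
\end{equation}

By causality, we may continue $F$ polynomially beyond the time of interest.
All functions are extended by zero to $t<0$, and a hat denotes the Laplace
transform. Then $\hat U=R_\eps(E_\eps U(0)+\hat F)$ for $\Re z\ge\omega$. If
\begin{equation}\label{eq:classical}
 F\in H^2(0,T;\cF),\qquad u(0)\in V,\qquad F(0)-SU(0)\in H\times\cM,
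\end{equation}
then $z\hat U-U(0)=R_\eps\big(F(0)-SU(0)+\widehat{\dot F}\,\big)$. In this
case, $U$ is a classical solution, and $\dot U$ is the mild solution with
right-hand side $\dot F$ and initial value $E_\eps^{-1}(F(0)-SU(0))$.

\subsection{Parabolic limit case and higher coefficients}\label{sec:coeff}
For $\eps=0$, elimination of $m$ leads to a parabolic equation with the
operator $A+K^*\cD^{-1}K$. For $u(0)\in H$ and $F\in L^2(0,T;\cF)$, there is a
unique weak solution $U_0=(u_0,m_0)\in L^2(0,T;V\times\cM)$ with
$u_0\in C([0,T];H)$ and $u_0(0)=u(0)$, see~\cite[Prop.~3.8]{AltZ21}. It
depends continuously on the data.

Put $Y_0:=U_0-JU(0)$. For $k\ge1$, let $Y_k$ be the weak solution of
\begin{equation}\label{eq:Y}
 E_0\dot Y_k+SY_k=-JY_{k-1},\qquad (E_0Y_k)(0)=0 .
\end{equation}
These problems contain no derivatives of the data and are always solvable. The
coefficients of the expansion are the distributional derivatives
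\[
 U_k=(u_k,m_k):=\partial_t^kY_k,\qquad k\ge1 .
\]
The idea of solving first and differentiating afterwards is used by
Sobajima~\cite{Sob21,Sob24} for scalar damping. In the original variables, we
set $p_0:=u_0+\cB^-h$ and $p_k:=u_k$ for $k\ge1$. We define $\lambda_k$ by
inserting $(p_k,m_k)$ into~\eqref{eq:lambda}, with $g$ omitted for $k\ge1$.
The errors are
\[
 e_N=(e_N^p,e_N^m):=(p,m)-\sum_{k<N}\eps^k(p_k,m_k),\qquad
 e_N^\lambda:=\lambda-\sum_{k<N}\eps^k\lambda_k .
\]
For $t>0$, we have $E_0\dot U_k+SU_k=-J\dot U_{k-1}$ and hence
\begin{equation}\label{eq:erroreq}
 E_\eps\dot e_N+Se_N=-\eps^N(0,\dot m_{N-1}).
\end{equation}

Let $\mu:=\hat m_0-m(0)/z$. Subtracting the transformed equations gives
$\hat e_1=-\eps zR_\eps(0,\mu)$. By~\eqref{eq:Y} and
$R_\eps=R_0-\eps zR_\eps JR_0$, induction yields for $k,N\ge1$
\begin{equation}\label{eq:symbols}
 \hat U_k=(-z)^kR_0\big(0,G^{k-1}\mu\big),\qquad
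 \hat e_N=(-\eps z)^NR_\eps\big(0,G^{N-1}\mu\big).
\end{equation}
To invert such transforms, we use a standard fact.

\begin{lemma}\label{lem:sector}
Let $\hat v$ be holomorphic near $\Sigma$ with values in a Hilbert space, and
let $\|\hat v(z)\|\le|z|^{\gamma-1}$ on $\Sigma$ for some
$\gamma\in\mathbb R$. Then $\hat v$ is the Laplace transform of a distribution
supported in $[0,\infty)$, which for $t>0$ equals the smooth function
\[
 v(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{zt}\hat v(z)\,dz .
\]
Moreover, $\|v(t)\|\le C(\gamma,\alpha,\omega,T)\,t^{-\gamma}$ on $(0,T]$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

By Taylor's formula, data with $F\in H^N(0,T;\cF)$ split into two parts. The
\emph{polynomial part} consists of $U(0)$ and the Taylor polynomial of $F$ of
degree $N-1$. Its coefficients $U_k$ are smooth for $t>0$ by
Lemmas~\ref{lem:res} and~\ref{lem:sector}. The \emph{flat part} has $U(0)=0$
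and $F^{(j)}(0)=0$ for $j<N$. Here, $z^N\hat F=\widehat{F^{(N)}}$, so that
$U_k\in H^{N-k}(0,T;V\times\cM)$ for $k\le N$. In particular, $e_N$ is
continuous on $(0,T]$ with values in $H\times\cM$.

\section{Expansion of the Solution}\label{sec:expansion}

\subsection{Approximation of arbitrary order}
In this subsection, constants depend only on $c_\cD$, $C_\cD$, and an upper
bound for $C_\cA T$. They do not depend on $N$. We measure the data by
\[
 C_N(t):=\|u(0)\|+\sqrt t\,\|m(0)\|
 +\sum_{j<N}\frac{t^{j+1/2}}{j!}\|F^{(j)}(0)\|_\cF
 +\frac{t^N}{N!}\|F^{(N)}\|_{L^2(0,t;\cF)} .
\]

\begin{theorem}[Approximation of arbitrary order]\label{thm:main}
Let $N\ge1$, $U(0)\in H\times\cM$, and $F\in H^N(0,T;\cF)$. Then, for all
$\eps>0$ and $N\eps/\kappa\le t\le T$,
\[
 \|e_N^p(t)\|+\sqrt\eps\,\|e_N^m(t)\|
 \lesssim(N+1)!\,\Big(\frac{\eps}{\kappa t}\Big)^N\,C_N(t).
\]
\end{theorem}

The proof uses a contour made of a wedge and two vertical half-lines. On the
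latter we apply Plancherel's theorem, as in the proof of the
Gearhart--Pr\"uss theorem. This splitting is known for damped waves, see,
e.g.,~\cite{Nis15}. The point here is the angle $\alpha$. Up to the shift
$\omega$, the bound~\eqref{eq:G} for $\|\eps zG(z)\|$ reaches one on
$\partial\Sigma$ exactly where $\delta$ reaches zero. We can therefore follow
the wedge for as long as the bounds for the terms $\eps^k\hat U_k$ decrease
in $k$.

\begin{proof}
\emph{Step 1: Scaling.} Fix $t$. The function
$s\mapsto(u(ts),\sqrt t\,m(ts))$ solves~\eqref{eq:sys} with $(\eps,A,K)$
replaced by $(\eps/t,tA,\sqrt tK)$ and with the two components of $F$
multiplied by $t$ and $\sqrt t$, respectively. Both sides of the claim are
invariant under this change, where $V$ carries the norm induced by the new
$K$. Hence, we may assume
\[
 t=1,\qquad 1\le\omega\lesssim1,\qquad \tau:=\kappa/\eps\ge N .
\]

\emph{Step 2: Flat part.} Continue $F^{(N)}$ by zero beyond $t=1$. The
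function $z^N\mu$ is the second component of $R_0\widehat{F^{(N)}}$. We
apply~\eqref{eq:res2}, \eqref{eq:G}, and Plancherel's theorem on
$\Re z=\omega$. It follows that $G^{N-1}z^N\mu$ is the transform of a function
$\psi$ with
\[
 \|\psi\|_{L^2(0,1;\cM)}\lesssim(2\kappa)^{1-N}\|F^{(N)}\|_{L^2(0,1;\cF)} .
\]
By~\eqref{eq:symbols}, $e_N$ is the mild solution with zero initial value and
right-hand side $(-\eps)^N(0,\psi)$. Thus, \eqref{eq:energy} gives
$\|e_N(1)\|_\eps\lesssim\tau^{-N}\|F^{(N)}\|_{L^2(0,1;\cF)}$, as required.

\emph{Step 3: Contours for the polynomial part.} By linearity, it remains to
prove $\|e_N(1)\|_\eps\lesssim(N+1)!\,\tau^{-N}$ for
\[
 F(s)=s^jb,\qquad 0\le j<N,\qquad \|b\|_\cF,\ \|u(0)\|,\ \|m(0)\|\le1,
\]
where $U(0)=0$ if $j\ge1$. Since $\hat F=j!\,z^{-j-1}b$, the formulas
in~\eqref{eq:symbols} extend to $\Sigma$ and $\Sigma\cap\{\delta>0\}$,
respectively. Lemma~\ref{lem:res} gives
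\begin{equation}\label{eq:mu}
 |z|^{1/2}\|\hat u_0\|+\|\hat m_0\|+\|\mu\|\lesssim j!\,|z|^{-j-1/2}
 \qquad\text{on }\Sigma .
\end{equation}
Parametrize both rays of $\partial\Sigma$ by $y:=\omega-\Re z\ge0$. Let
$\Gamma_1$ be the part with $y\le\tau-\frac12$ and $\Gamma_2$ the rest. Let
$\Gamma_3\subset\Sigma$ consist of the two vertical half-lines that start at
the end points of $\Gamma_1$ and lead away from the real axis. All contours
are oriented upwards.

Put $\rho:=|z|\sin\alpha/\tau$. On $\partial\Sigma$, we have
$\|\eps zG\|\le\rho\le(y+\omega)/\tau$, and therefore
\begin{equation}\label{eq:rho1}
 \rho^N|z|^{-j-1}\le\tau^{-N}(y+\omega)^{N-j-1}.
\end{equation}
On $\Gamma_2\cup\Gamma_3$, we have $|\Im z|\ge(\tau-\frac12)\cot\alpha$ and
$|z-\omega|\ge(\tau-\frac12)/\sin\alpha$. This implies $\rho\ge\frac13$ and
$\rho\ge1-(\omega+1)/\tau$, whence $\rho^{-1}\le1+3(\omega+1)/\tau$. Since
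$N\le\tau$, we conclude that
\begin{equation}\label{eq:rho2}
 \rho^{-n}\lesssim1\qquad\text{on }\Gamma_2\cup\Gamma_3
 \text{ for all real } 0\le n\le N .
\end{equation}

\emph{Step 4: The vertical half-lines.} In this step, operator norms and
adjoints refer to $\|\cdot\|_\eps$. On the half-strips
$\Pi:=\Gamma_3+[0,2\tau]$, we have $|z|\gtrsim\tau$, $\nu\simeq1/\eps$, and
$\delta\ge1/(2\tau)$. Hence, \eqref{eq:res1} yields
$\|\bR(z)\|\lesssim\eps\tau\lesssim1$ on $\Pi$. The right edges of $\Pi$ lie
on the line $\Lambda:=\{\Re z=\omega+\tau+\frac12\}$. Plancherel's theorem for
the semigroup and its adjoint shows
\[
 \int_\Lambda\big(\|\bR v\|_\eps^2+\|\bR^*v\|_\eps^2\big)\,|dz|
 \lesssim\tau^{-1}\|v\|_\eps^2 .
\]
The identity $\bR(z)=(1+2\tau\bR(z))\,\bR(z+2\tau)$, whose factors commute,
then gives
\begin{equation}\label{eq:planch}
 \int_{\Gamma_3}\big(\|\bR v\|_\eps^2+\|\bR^*v\|_\eps^2\big)\,|dz|
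 \lesssim\tau\,\|v\|_\eps^2 .
\end{equation}
Write $b=(K^*q,f)$. By~\eqref{eq:shift}, we have $\hat U=j!\,z^{-j}w$ with
\[
 w(z)=z^{-1}v_1+\bR(z)v_2+(\eps z)^{-1}\bR(z)v_3,
\]
where $v_1=-(0,q)$, $v_2=U(0)+(0,q)$, and $v_3=(0,f+\cD q)$. As
$\eps\le\kappa$, these vectors satisfy $\|v_i\|_\eps\lesssim1$.

Fix $v$ with $\|v\|_\eps=1$. We use $\bR'=-\bR^2$, the bound
$\int_{\Gamma_3}|z|^{-2}|dz|\lesssim\tau^{-1}$, and~\eqref{eq:planch}. The
Cauchy--Schwarz inequality gives
\[
 \sup_{\Gamma_3}\|w\|_\eps\lesssim1,\qquad
 \int_{\Gamma_3}\frac{\|w\|_\eps}{|z|}\,|dz|\lesssim1,\qquad
 \int_{\Gamma_3}|(w',v)_\eps|\,|dz|\lesssim\tau .
\]
Moreover, $j\le\tau$, and $j!\,|z|^{-j}\lesssim j!\,\tau^{-j}\le1$ on
$\Gamma_3$ by~\eqref{eq:rho2}. Thus, $\|\hat U\|_\eps\lesssim1$ on $\Gamma_3$
and $\int_{\Gamma_3}|(\hat U',v)_\eps|\,|dz|\lesssim\tau$. The
Riemann--Lebesgue lemma on $\Lambda$ and the resolvent identity show that
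$\hat U(z)\to0$ as $|\Im z|\to\infty$, uniformly in $\Pi$. An integration by
parts therefore bounds the improper integral over $\Gamma_3$ by
\begin{equation}\label{eq:vertical}
 \Big|\int_{\Gamma_3}e^z(\hat U,v)_\eps\,dz\Big|
 \lesssim\tau e^{-\tau}\le(N+1)!\,\tau^{-N}.
\end{equation}

By the same argument, $(\hat U',v)_\eps$ is integrable on $\Lambda$. It is the
transform of the continuous function $-s\,(U(s),v)_\eps$. Fourier inversion at
$s=1$ and integration by parts give
$2\pi i\,(U(1),v)_\eps=\int_\Lambda e^z(\hat U,v)_\eps\,dz$. By Cauchy's
theorem, $\Lambda$ may be replaced by $\Gamma_1\cup\Gamma_3$. Representing the
$U_k$ by Lemma~\ref{lem:sector}, we arrive at
\begin{equation}\label{eq:rep}
 2\pi i\,e_N(1)=\int_{\Gamma_1}e^z\hat e_N\,dz
 -\sum_{k<N}\eps^k\int_{\Gamma_2}e^z\hat U_k\,dz
 +\int_{\Gamma_3}e^z\hat U\,dz,
\end{equation}
where the last integral is understood weakly.

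\emph{Step 5: The wedge.} On $\Gamma_1$, we have $\eps|z|\lesssim1$,
$\nu\simeq|z|$, and $\delta^{-1}=1+y/(\tau-y)\le1+2y$. Hence,
\eqref{eq:symbols}, \eqref{eq:res1}, \eqref{eq:G}, and~\eqref{eq:mu} yield
\[
 \|\hat e_N\|_\eps\lesssim(1+2y)\,j!\,\rho^N|z|^{-j-1}.
\]
On $\Gamma_2$, we use~\eqref{eq:res2} in place of~\eqref{eq:res1}. Together
with~\eqref{eq:rho2}, this gives for $0\le k<N$
\[
 \eps^k\|\hat U_k\|_\eps\lesssim j!\,\rho^k(1+\rho^{1/2})\,|z|^{-j-1}
 \lesssim j!\,\rho^N|z|^{-j-1}.
\]
Now apply~\eqref{eq:rho1} and
$\int_0^\infty e^{-y}(y+\omega)^n\,dy\le e^\omega n!$. The first two terms on
the right of~\eqref{eq:rep} are then bounded by a multiple of
\[
 \tau^{-N}\big(j!\,(N-j)!+N\,j!\,(N-1-j)!\big)\le2\,N!\,\tau^{-N}.
\]
Together with~\eqref{eq:vertical}, this proves the theorem.
\end{proof}

Since the constant does not depend on $N$, the order may be chosen depending
on $\eps$.

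\begin{corollary}[Exponential accuracy]\label{cor:exp}
Let $U(0)\in H\times\cM$, and let $F$ be analytic with
$\|F^{(j)}\|_{L^\infty(0,T;\cF)}\le C_F\,j!\,r^{-j}$ for all $j\ge0$. Let
$t\le T$ and $\sigma:=\kappa\min\{t,r\}/\eps\ge1$. Then
$N=\lfloor\sigma\rfloor$ gives
\[
 \|e_N(t)\|_\eps\lesssim\sigma^{3/2}e^{-\sigma}
 \big(\|u(0)\|+\sqrt t\,\|m(0)\|+\sigma\sqrt t\,C_F\big).
\]
\end{corollary}
\begin{proof}
The quantity $C_N(t)$ is at most $2\,(t/\min\{t,r\})^N$ times the term in
parentheses. By Stirling's formula,
$(N+1)!\,\sigma^{-N}\lesssim\sigma^{3/2}e^{-\sigma}$.
\end{proof}

\begin{remark}
For $\cA=0$, the constants are independent of $T$. If also $F=0$ and
$\cD=\mathrm{id}$, then Theorem~\ref{thm:main} with \emph{fixed} $N$
corresponds to~\cite[Th.~1.1]{Sob24}, up to scaling and the choice of norms.
\end{remark}

\begin{remark}\label{rem:p1}
Let $m_0\in H^1(0,T;\cM)$. Then~\eqref{eq:symbols} gives
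$\hat U_1=R_0\big(0,m(0)-m_0(0)-\widehat{\dot m_0}\big)$. If $m(0)=m_0(0)$,
then $U_1$ is the corrector of~\cite{AltZ21}, which starts from $p_1(0)=0$.
Otherwise, our $p_1$ carries the generalized initial value
$K^*\cD^{-1}(m(0)-m_0(0))\in V^*$. This term accounts for the lasting effect
of the initial layer.
\end{remark}

\subsection{Approximation up to the initial time}
In the rest of Section~\ref{sec:expansion}, we assume $0<\eps\le1$, and
constants may depend on $N$, $T$, the spaces, and the operators.

Let $F\in H^N(0,T;\cF)$. We call the data \emph{compatible of order $N$} if
there is a $V$-valued polynomial $u^*$ of degree less than $N$ with
$u^*(0)=u(0)$ such that, with $U^*:=(u^*,m(0))$, the residual
\[
 \tilde F:=F-E_0\dot U^*-SU^*
\]
satisfies $\tilde F^{(j)}(0)=0$ for $0\le j\le N-2$. Order one only means
$u(0)\in V$. Order two means, in addition, $F(0)-SU(0)\in V\times\{0\}$.

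\begin{theorem}[Compatible data]\label{thm:uniform}
Let the data be compatible of order $N\ge1$. Choose any splitting
$\tilde F^{(N-1)}(0)=b+(a,0)$ with $b\in\cF$ and $a\in H$, and put
$C_{\mathrm{data}}:=\|a\|+\|F^{(N)}\|_{L^2(0,T;\cF)}$. Then, for $0<t\le T$,
\begin{align}
 \|e_N(t)\|_\eps&\lesssim\frac{\eps^N}{\sqrt{t+\eps}}\,\|b\|_\cF
 +\eps^NC_{\mathrm{data}},\label{eq:uni1}\\
 \|e_N^m\|_{L^2(0,T;\cM)}&\lesssim\eps^{N-1/2}\|b\|_\cF
 +\eps^NC_{\mathrm{data}}.\label{eq:uni2}
\end{align}
For $N\ge2$, the bound~\eqref{eq:uni2} also holds for
$\|e_N^p\|_{L^2(0,T;\cP)}$.
\end{theorem}
\begin{proof}
The flux of $U^*$ is constant. Hence, $U^*$ solves~\eqref{eq:sys} with
right-hand side $F-\tilde F$ for every $\eps\ge0$, and its errors vanish. We
may thus assume $U(0)=0$ and $F=\tilde F$, so that
$z^N\hat F=b+(a,0)+\widehat{F^{(N)}}$.

If $b=0$, then $z^N\mu$ is the transform of the flux of the parabolic solution
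with initial value $a$ and right-hand side $F^{(N)}$. Its $L^2$-norm is
$\lesssim C_{\mathrm{data}}$. Both estimates follow from~\eqref{eq:energy} as
in Step~2 above.

It remains to consider $F=t^{N-1}b$ with $\|b\|_\cF\le1$.
By~\eqref{eq:symbols} and~\eqref{eq:res2}, we have
$|z|^{1/2}\|\hat u_k\|+\|\hat m_k\|\lesssim|z|^{k-N}$ on $\Sigma$. For $k<N$,
Lemma~\ref{lem:sector} gives
\begin{equation}\label{eq:coeffbounds}
 \|u_k(t)\|\lesssim t^{N-k-1/2},\quad \|m_k(t)\|\lesssim t^{N-k-1},\quad
 \|\dot m_{N-1}(t)\|\lesssim t^{-1}.
\end{equation}
Let $t_0:=\min\{T,N\eps/\kappa\}$. For $t\le t_0$, the
bounds~\eqref{eq:energy2} and~\eqref{eq:coeffbounds} show
$\|e_N(t)\|_\eps\lesssim\eps^{N-1/2}$. For $t>t_0$, Theorem~\ref{thm:main}
applies with $C_N(t)\le t^{N-1/2}$. This proves~\eqref{eq:uni1}.

On $(0,t_0)$, we now know $\|e_N^m\|\lesssim\eps^{N-1}$, which contributes
$O(\eps^{N-1/2})$ to~\eqref{eq:uni2}. If $t_0<T$, we apply~\eqref{eq:energy}
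to~\eqref{eq:erroreq} and obtain
\[
 \|e_N^m\|_{L^2(t_0,T;\cM)}
 \lesssim\eps^{N-1/2}+\eps^N\|t^{-1}\|_{L^2(t_0,T)}\lesssim\eps^{N-1/2}.
\]

Finally, let $N\ge2$. The second row of~\eqref{eq:erroreq} reads
$Ke_N^p=-\cD e_N^m-\eps\,\dot e_{N-1}^m$. Since $U(0)=0$ and $F(0)=0$, the
function $\dot e_{N-1}$ is the error of order $N-1$ for zero initial data and
right-hand side $\dot F$. These data are compatible of order $N-1$ with the
same $a$ and $b$. Applying~\eqref{eq:uni2} to them proves the last claim.
\end{proof}

\begin{remark}\label{rem:AZ}
The hypotheses of~\cite[Th.~4.7]{AltZ21} imply compatibility of order two with
$u^*=u(0)+t\,\dot u_0(0)$, and they allow the choice
$b=(0,\dot f(0)-\cK\dot p(0))$. In view of Remark~\ref{rem:p1}, that theorem
is contained in the case $N=2$, up to the form of the constants. Here,
$g\in H^2(0,T;\cP^*)$ suffices and no condition on $\dot g(0)$ is needed.
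Moreover, \eqref{eq:uni1} gives the full order $\eps^2$ at each $t>0$, even if
$b\ne0$.
\end{remark}

\subsection{Estimate of the Lagrange multiplier}
For mild solutions, $\lambda$ is in general only a distribution. We therefore
consider classical solutions. In this subsection, constants also depend on the
data.

\begin{theorem}[Expansion of the multiplier]\label{thm:lambda}
Let $N\ge1$ and $F\in H^{N+1}(0,T;\cF)$.
\begin{enumerate}
\item[(i)] If~\eqref{eq:classical} holds, then for
$(N+1)\eps/\kappa\le t\le T$,
\[
 \|e_N^p(t)\|_\cP+\|e_N^m(t)\|+\|e_N^\lambda(t)\|_\cQ
 \lesssim\eps^N\,t^{-N-1/2}.
\]
\item[(ii)] If the data are compatible of order $N+1$, then
$\|e_N^\lambda(t)\|_\cQ\lesssim\eps^N(t+\eps)^{-1/2}$ on $(0,T]$. In
particular,
\[
 \|e_N^\lambda\|_{L^2(0,T;\cQ)}\lesssim\eps^N\,(1+|\log\eps|)^{1/2}.
\]
The logarithm can be omitted if, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:interp}
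 \|v\|_{\cP^*}\lesssim\|v\|^{1-\theta}\,\|v\|_{V^*}^\theta
 \qquad\text{for all } v\in H .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
By~\eqref{eq:lambda},
\begin{equation}\label{eq:lamerr}
 \|e_N^\lambda\|_\cQ\lesssim\|\dot e_N^p\|_{\cP^*}+\|e_N^p\|+\|e_N^m\| .
\end{equation}

(i) Write $F(0)-SU(0)=(a,w)$. By Section~\ref{sec:mild}, we have
$\dot U=U^{\mathrm I}+\eps^{-1}U^{\mathrm{II}}$. Here, $U^{\mathrm I}$ has
initial value $(a,0)$ and right-hand side $\dot F$, whereas $U^{\mathrm{II}}$
has initial value $(0,w)$ and zero right-hand side. Note that
$U^{\mathrm{II}}_0=0$. Theorem~\ref{thm:main} with the orders $N$ and $N+1$
gives
\[
 \Big\|\dot U(t)-\sum_{k<N}\eps^k
 \big(U^{\mathrm I}_k+U^{\mathrm{II}}_{k+1}\big)(t)\Big\|_\eps
 \lesssim\eps^Nt^{-N-1/2}.
\]
As $\eps\to0$, the remainders of this expansion and of the expansion of $U$
are $o(\eps^{N-1})$ in $H\times\cM$, locally uniformly in $(0,T]$. Comparing
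coefficients in the sense of distributions shows
$U^{\mathrm I}_k+U^{\mathrm{II}}_{k+1}=\dot U_k$. Thus,
$\|\dot e_N(t)\|_\eps\lesssim\eps^Nt^{-N-1/2}$.

Next, we have $\|m_N(t)\|+\|\dot m_{N-1}(t)\|\lesssim t^{-N-1/2}$. Indeed,
split the data as in Section~\ref{sec:coeff} with $N+1$ in place of $N$. For
the polynomial part, $\|\hat m_k\|\lesssim|z|^{k-1/2}$ and
Lemma~\ref{lem:sector} applies. For the flat part, both functions lie in
$H^1(0,T;\cM)$. The bound for $e_N^m=e_{N+1}^m+\eps^Nm_N$ now follows from
Theorem~\ref{thm:main} and $\eps\lesssim t$. The second row
of~\eqref{eq:erroreq} then bounds $Ke_N^p$, and~\eqref{eq:lamerr} bounds
$e_N^\lambda$.

(ii) Subtract $U^*$ as before. Then $\dot e_N$ is the error for data that are
compatible of order $N$. Hence,
$\|\dot e_N^p(t)\|\lesssim\eps^N(t+\eps)^{-1/2}$ by~\eqref{eq:uni1}. The
coefficient $U_N$ is bounded in $H\times\cM$. For the polynomial part this
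is~\eqref{eq:coeffbounds} with $N+1$ in place of $N$, and the flat part is of
class $H^1$. Applying~\eqref{eq:uni1} with order $N+1$ to
$e_N=e_{N+1}+\eps^NU_N$, we get $\|e_N^p\|+\|e_N^m\|\lesssim\eps^N$ on
$(0,T]$. The pointwise estimate follows from~\eqref{eq:lamerr}, and the
$L^2$-estimate by integration.

The first row of~\eqref{eq:erroreq} also gives
$\|\dot e_N^p\|_{V^*}\lesssim\eps^N$. Under~\eqref{eq:interp}, we obtain
$\|\dot e_N^p(t)\|_{\cP^*}\lesssim\eps^Nt^{-(1-\theta)/2}$, which is square
integrable.
\end{proof}

\begin{remark}
Under the hypotheses of Remark~\ref{rem:AZ}, the error
$\|\lambda-\lambda_0\|_{L^2(0,T;\cQ)}$ is shown to be $O(\eps^{3/4})$
in~\cite[Sect.~4.3]{AltZ21}. Part~(ii) with $N=1$ improves this to
$O(\eps|\log\eps|^{1/2})$. If $[V,V^*]_s\hookrightarrow\cP^*$ for some
$s\in(\frac12,1)$, then~\cite[Rem.~4.11]{AltZ21} gives $O(\eps^{(1+s)/2})$.
This embedding implies~\eqref{eq:interp} with $\theta=2s-1$, so that we obtain
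$O(\eps)$.
\end{remark}

\section{Sharpness of the Estimates}\label{sec:sharp}

We test Theorem~\ref{thm:main} on a single pipe,
\[
 \dot p+\partial_xm=0,\qquad \eps\dot m+\partial_xp+dm=0
 \qquad\text{in }(0,1),
\]
with homogeneous Dirichlet conditions for $p$ and with $m(0)=0$. The constant
$d=|d|e^{i\phi}$, $0\le\phi<\pi/2$, is arbitrary. Thus, $\omega=1$,
$\alpha=\pi/4-\phi/2$, and $\kappa=|d|\sin^2\alpha$. In this section,
constants depend only on $d$. For $\tau>0$, define the worst-case error
\[
 \cE_N(\tau):=\sup\big\{\|e_N(t)\|_\eps:\ \|p(0)\|\le1,\ 0<t\le T,\
 \eps=\kappa t/\tau\big\}.
\]
Theorem~\ref{thm:main} states that $\cE_N(\tau)\lesssim(N+1)!\,\tau^{-N}$ for
$\tau\ge N$.

\begin{proposition}[Optimality of $\kappa$]\label{prop:sharp}
For all $N\ge1$ and $\tau>0$,
\begin{equation}\label{eq:lower}
 \cE_N(\tau)+\cE_{N+1}(\tau)\gtrsim N^{-5/2}\,N!\,\tau^{-N}.
\end{equation}
If $d$ is real, then for all $N\ge1$ and $t,\eps>0$,
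\begin{equation}\label{eq:lower2}
 \sup_{\|p(0)\|\le1}\|e_N(t)\|_\eps\ge e^{-\kappa t/\eps}.
\end{equation}
\end{proposition}
\begin{proof}
For $p(0)=\sqrt2\sin(n\pi x)$, the functions $p$ and $m$ are multiples of
$\sqrt2\sin(n\pi x)$ and $\sqrt2\cos(n\pi x)$. Their amplitudes solve the
scalar version of~\eqref{eq:sys} with $K=n\pi$. Here, $G=z/(dz+K^2)$ and
$\mu=-K/(dz+K^2)$. By~\eqref{eq:symbols} and scaling,
$t^N\|p_N(t)\|=|\Phi_N(n^2\pi^2t)|$ with
\[
 \Phi_N(\xi):=\frac1{2\pi i}\int_{\partial\Sigma}e^z\,
 \frac{\xi\,z^{2N-1}}{(dz+\xi)^{N+1}}\,dz .
\]
Every $\xi>0$ has the form $n^2\pi^2t$ with $t\le T$. Since
$e_N^p-e_{N+1}^p=\eps^Np_N$, estimate~\eqref{eq:lower} follows from
\begin{equation}\label{eq:Phi}
 \sup_{\xi>0}|\Phi_N(\xi)|\gtrsim N^{-5/2}\,N!\,\kappa^{-N}.
\end{equation}

We prove~\eqref{eq:Phi} by a Mellin transform. On $\partial\Sigma$, we have
$|\arg(dz)|\le\pi-\alpha$ and hence $|dz+\xi|\gtrsim|z|+\xi$. The fraction in
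the integral is thus at most $C^N|z|^N\min\{\xi,\xi^{-1}\}$ in modulus, and
\begin{equation}\label{eq:crude}
 |\Phi_N(\xi)|\le C_1^N\,N!\,\min\{\xi,\xi^{-1}\}
\end{equation}
with some $C_1=C_1(d)$. For $\eta>0$, Fubini's theorem, the beta integral, and
Hankel's formula yield
\[
 I:=\int_0^\infty\Phi_N(\xi)\,\xi^{-i\eta}\,\frac{d\xi}{\xi}
 =d^{-N-i\eta}\,
 \frac{\Gamma(1-i\eta)\,\Gamma(N+i\eta)}{N!\;\Gamma(1-N+i\eta)} .
\]
By the reflection formula,
\[
 |I|=\frac{e^{\phi\eta}\,|\Gamma(N+i\eta)|^2}{|d|^N\,N!}
 \Big(\frac{\eta\sinh\pi\eta}{\pi}\Big)^{1/2}.
\]
Choose $\eta=N\cot\alpha$. Then $|N+i\eta|=N/\sin\alpha$ and
$2\arg(N+i\eta)=\pi/2+\phi$. Stirling's formula gives
\[
 |\Gamma(N+i\eta)|^2\simeq
 \Big(\frac N{\sin\alpha}\Big)^{2N-1}e^{-2N-(\pi/2+\phi)\eta},
\]
and therefore
$|I|\simeq N^{-3/2}N!\,(|d|\sin^2\alpha)^{-N}=N^{-3/2}N!\,\kappa^{-N}$.
By~\eqref{eq:crude}, the region $|\log\xi|>C_2N$ contributes at most
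$2C_1^NN!\,e^{-C_2N}$ to $|I|$. For large $C_2=C_2(d)$, this is at most
$|I|/2$ for all $N$. Hence, $2C_2N\sup|\Phi_N|\ge|I|/2$, which
is~\eqref{eq:Phi}.

Now let $d$ be real, so that $\kappa=d/2$, and fix $N$, $t$, and $\eps$. The
amplitudes $(u,\sqrt\eps\,m)$ evolve by $e^{-\kappa t/\eps}e^{tB}$ with
\[
 B=\begin{bmatrix}\kappa/\eps&\Omega\\-\Omega&-\kappa/\eps\end{bmatrix},
 \qquad \Omega=\frac{n\pi}{\sqrt\eps}.
\]
Since $B^2=-(\Omega^2-\kappa^2/\eps^2)\,\mathrm{id}$, the matrix $e^{tB}$
differs from a rotation by $O(1/n)$. Thus,
$\|U(t)\|_\eps\to e^{-\kappa t/\eps}$ as $n\to\infty$. By the residue theorem,
the amplitudes of each $U_k(t)$ are polynomials in $n$ multiplied by
$e^{-n^2\pi^2t/d}$. They tend to zero, which proves~\eqref{eq:lower2}.
\end{proof}

By~\eqref{eq:lower}, Theorem~\ref{thm:main} fails for each of these examples
if $\kappa$ is replaced by a larger number, even if further powers of $N$ are
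allowed. For non-real $d$, the optimal value $\frac12(|d|-|\Im d|)$ is
strictly smaller than half the ellipticity constant $\Re d$. For real $d$,
estimate~\eqref{eq:lower2} shows that no choice of the truncation order
improves the exponent in Corollary~\ref{cor:exp}.

\section{Conclusion}

Outside the initial layer, solutions of linear hyperbolic PDAEs can be
approximated to any order by parabolic problems, without compatibility
conditions. For analytic right-hand sides the approximation is exponentially
accurate, and the numerical range of $\cD$ determines the rate. Compatibility
conditions enter only in estimates that extend to $t=0$. We have not
determined the optimal power of $N$ in Theorem~\ref{thm:main}, nor whether the
logarithm in Theorem~\ref{thm:lambda} is necessary without~\eqref{eq:interp}.

\begin{thebibliography}{HSSSW20}

\bibitem[AZ21]{AltZ21}
R.~Altmann and C.~Zimmer.
Singular perturbation results for linear partial differential--algebraic
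equations of hyperbolic type. arXiv:2102.03177, 2021.

\bibitem[CH04]{ChiH04}
R.~Chill and A.~Haraux.
An optimal estimate for the time singular limit of an abstract wave equation.
\emph{Funkcial. Ekvac.}, 47:277--290, 2004.

\bibitem[Fat85]{Fat85}
H.~O. Fattorini.
\emph{Second Order Linear Differential Equations in Banach Spaces}.
North-Holland, Amsterdam, 1985.

\bibitem[GG06]{GhiG06}
M.~Ghisi and M.~Gobbino.
Global-in-time uniform convergence for linear hyperbolic--parabolic singular
perturbations. \emph{Acta Math. Sin. (Engl. Ser.)}, 22:1161--1170, 2006.

\bibitem[HSSSW20]{HelSSSW20}
M.~P. Heller, A.~Serantes, M.~Spali\'nski, V.~Svensson, and B.~Withers.
Transseries for causal diffusive systems. arXiv:2011.13864, 2020.

\bibitem[IS19]{IkeS19}
R.~Ikehata and M.~Sobajima.
Singular limit problem of abstract second order evolution equations.
arXiv:1912.10181, 2019.

\bibitem[JR18]{JolR18}
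R.~Joly and J.~Royer.
Energy decay and diffusion phenomenon for the asymptotically periodic damped
wave equation. \emph{J. Math. Soc. Japan}, 70:1375--1418, 2018.

\bibitem[Kis63]{Kis63}
J.~Kisy\'nski.
Sur les \'equations hyperboliques avec petit param\`etre.
\emph{Colloq. Math.}, 10:331--343, 1963.

\bibitem[KLT26]{KroLT26}
S.~Kr\'ol, Y.~Latushkin, and Y.~Tomilov.
Diffusion phenomena for evolution equations. arXiv:2611.14951, 2026.

\bibitem[Nis15]{Nis15}
H.~Nishiyama.
Remarks on the asymptotic behavior of the solution of an abstract damped wave
equation. arXiv:1505.01794, 2015.

\bibitem[RTY16]{RadTY16}
P.~Radu, G.~Todorova, and B.~Yordanov.
The generalized diffusion phenomenon and applications.
\emph{SIAM J. Math. Anal.}, 48:174--203, 2016.

\bibitem[Sob21]{Sob21}
M.~Sobajima.
Higher order asymptotic expansion of solutions to abstract linear hyperbolic
equations. \emph{Math. Ann.}, 380:1--19, 2021. arXiv:1912.00217.

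\bibitem[Sob24]{Sob24}
M.~Sobajima.
Asymptotic expansion for a class of second-order evolution equations in the
energy space and its applications. arXiv:2410.19366, 2024.

\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
The set $W$ is convex by the Toeplitz--Hausdorff theorem. It is invariant
under conjugation because $\cD$ is real. Hence, $d_*$ also minimizes
$\chi(d):=\frac12(|d|-\Im d)$ on $W$, and
\[
 \kappa=\chi(d_*)=\tfrac12|d_*|(1-\sin\phi)=|d_*|\sin^2\alpha .
\]
The first-order optimality condition and the homogeneity of $\chi$ give
$\nabla\chi(d_*)\cdot d\ge\nabla\chi(d_*)\cdot d_*=\kappa$ on $W$. Since
$\cos\phi=\sin2\alpha$ and $1-\sin\phi=2\sin^2\alpha$, this reads
\[
 \Re d-\tan\alpha\,\Im d\ge\frac{2\kappa}{\sin2\alpha}.
\]
By symmetry, $\Im d$ may be replaced by $|\Im d|$. The claim follows from
$\Re(e^{i\beta}d)\ge\cos\beta\,(\Re d-\tan\alpha\,|\Im d|)$.
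\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sector}]
Choose an integer $n\ge0$ with $n>\gamma$. Then $z^{-n}\hat v$ decays faster
than $|z|^{-1}$ by a positive power. It is therefore the transform of a
continuous function that vanishes for $t\le0$ and is given by the inversion
integral over $\Re z=\omega$. For $t>0$, Cauchy's theorem moves this line to
$\partial\Sigma$, where $e^{zt}$ decays exponentially. Differentiating $n$
times proves the representation and the smoothness.

For the estimate, shift the contour to $t^{-1}+\partial\Sigma$. Let $r$ denote
the distance to its vertex. For $t\le T$, we have $|z|\simeq t^{-1}+r$ and
$|e^{zt}|\lesssim e^{-rt\sin\alpha}$ there. Hence,
\[
 \|v(t)\|\lesssim\int_0^\infty e^{-rt\sin\alpha}\,(t^{-1}+r)^{\gamma-1}\,dr
 \lesssim t^{-\gamma}.\qedhere
\]
\end{proof}

\end{document}
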